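\documentclass{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\LL}{\lvert\Li\rvert}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\da}{\Delta_a}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Push}{Push}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}

\begin{document}

\title{The vanishing cycles of curves in singular toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the monodromy of an ample linear system on an arbitrary projective toric surface. We decide when it is surjective, for every lattice polygon of genus at least $3$. For every non-hyperelliptic polygon of genus at least $7$, we determine the vanishing cycles and show that the monodromy group has index at most two in the stabilizer of a winding number function. Index two does occur.
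\end{abstract}

\section{Introduction}

A convex lattice polygon $\Delta$ defines a toric surface $X$ and an ample line bundle $\Li$. When a smooth curve $C\in\LL$ acquires a node, a simple closed curve on $C$ collapses. Donaldson \cite{Do} asked which curves arise in this way. The answer is governed by the monodromy map $\mu$, which sends loops of smooth curves in $\LL$ to the mapping class group $\MCG(C)$.

For smooth $X$, Cr\'etois and Lang \cite{CL1} proved that $\mu$ is surjective unless $C$ is hyperelliptic or $K_X\otimes\Li$ has a root. They conjectured that, in the non-hyperelliptic case, the image is the stabilizer of the maximal root. After \cite{CL2}, Salter \cite{Sal} determined the vanishing cycles, and Calderon and Salter \cite{CS1} completed the proof of the conjecture in genus at least $5$. Banerjee and Salter then treated complete intersections \cite{BS1} and sufficiently ample systems on smooth simply connected surfaces \cite{BS2}.

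The toric results all require every corner of $\Delta$ to be unimodular. We remove this hypothesis, and we ask for no positivity beyond ampleness. A third obstruction then appears, the fundamental group of the smooth locus of $X$. Obstructions of this kind were studied in \cite{Lan} and \cite{Ban}.

\begin{Theorem}\label{thm1}
Let $X$ be any projective toric surface and $\Li$ any ample line bundle whose smooth curves $C$ have genus at least $3$. The map $\mu$ is surjective if and only if $C$ is not hyperelliptic, the smooth locus of $X$ is simply connected, and $K_X+\Li$ is not a proper multiple in the divisor class group. In this case every non-separating simple closed curve is a vanishing cycle.
\end{Theorem}

For instance, $\mu$ is surjective for $\conv\{(0,0),(5,-3),(3,0),(0,1)\}$, although the four torus-fixed points of $X$ are singular.

When $\mu$ is not surjective, Theorems \ref{thm2} and \ref{thm3} describe the vanishing cycles and the image. They cover all but finitely many non-hyperelliptic polygons. The natural extension of the conjecture of \cite{CL1} holds when the fundamental group of the smooth locus has odd order. In general it holds up to index two, and this bound is sharp.

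We use the Harnack model and the tropical multitwists of \cite{CL1}. The proofs in the smooth case start from a large tree of vanishing cycles at a unimodular corner, which we do not have. Instead we cut $C$ along a curve of winding number $\pm1$ and push one side of the cut around the surface. Such push subgroups come from \cite{Sal,CS2}, and graphs of such curves appear in \cite{Ham}. The main new step is to show that six vanishing cycles already push the cut along every commutator of a subsurface on which the new obstruction is non-trivial.

Section \ref{sec:set} contains the definitions and statements. Sections \ref{sec:poly}, \ref{sec:model} and \ref{sec:top} prepare the combinatorics, the geometry and the topology. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec:proof}, and Theorem \ref{thm3} in Section \ref{sec:conj}.

\section{Setting and statements}\label{sec:set}

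\subsection{Setting}

Let $I$ be the set of interior lattice points of $\Delta$, let $g=|I|\geq3$, and let $\da=\conv(I)$. For an edge $\rho$ of $\Delta$, let $h_\rho$ be the primitive integral affine function that vanishes on $\rho$ and is positive inside $\Delta$. We call it the \emph{height} above $\rho$. Polygons are considered up to affine automorphisms of $\Z^2$.

Smooth curves in $\LL$ have genus $g$ and avoid the singular points of $X$. They are hyperelliptic exactly when $\dim\da=1$. Fix such a smooth curve $C$, and let $\Gamma\subset\MCG(C)$ be the image of $\mu$. A \emph{vanishing cycle} is a curve contracted along a path of smooth curves that ends at a curve whose only singularity is a node at a smooth point of $X$. The dual variety of $X$ is irreducible, so the vanishing cycles form one $\Gamma$-orbit. The Dehn twist $\tau_c$ along a vanishing cycle $c$ lies in $\Gamma$.

On a topological surface, ``curve'' means simple closed curve. Two curves are \emph{dual} if they cross exactly once.

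\subsection{Winding numbers and monodromy}

Suppose that $C=\{f=0\}$ is transverse to the toric boundary, and let $C^\circ$ be its part in the torus. For $v\in\Z^2$, the form $\omega_v=x^v\,dx_1/(x_1x_2\,\partial_2f)$ has neither zeros nor poles on $C^\circ$. The winding number of a loop with respect to $\omega_v$ is an affine function of $v$. We obtain a homomorphism
\[
\Phi^\circ:H_1(UTC^\circ)\to\Aff,
\]
where $UT$ is the unit tangent bundle and $\Aff\simeq\Z^3$ is the group of integral affine functions. Oriented curves are lifted by their tangent vectors. The fibre is sent to $1$, and a loop around a puncture on the divisor of $\rho$ is sent to $h_\rho$. Therefore $\Phi^\circ$ descends to
\[
\Phi:H_1(UTC)\to G:=\Aff/\langle h_\rho-1:\ \rho\text{ an edge of }\Delta\rangle .
\]
Both maps are onto, by Proposition \ref{prop:model}(a).

The group $G$ is finite, since the $h_\rho-1$ have no common zero in $\R^2$. Let $r$ be the order of $1$ in $G$. The quotient $G/\langle1\rangle$ is $\Z^2$ modulo the edge normals, which is the fundamental group of the smooth locus of $X$. It is cyclic, and we call its order $q$. This is also the index of the lattice spanned by the primitive edge vectors.

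The class $K_X+\Li$ is divisible by $k$ if and only if some $v$ satisfies $h_\rho(v)\equiv1 \pmod k$ for all $\rho$. So when $q=1$, the function $\Phi$ is the $r$-spin structure of the maximal root. The last two conditions of Theorem \ref{thm1} say that $G=0$.

We use two standard rules for winding numbers. First, $\Phi(\tau_c(e))=\Phi(e)+\langle e,c\rangle\Phi(c)$. Second, the winding numbers of the oriented boundary of a subsurface add up to its Euler characteristic.

By continuity, $\Gamma$ lies in the stabilizer $\MCG(C,\Phi)$ of $\Phi$. If every Dehn twist preserves $\Phi$, the two rules give $G=0$. If $C$ is hyperelliptic, $\Gamma$ centralizes the involution. This proves the ``only if'' part of Theorem \ref{thm1}.

\subsection{Main results}

\begin{Definition}
A curve $c\subset C$ is \emph{admissible} if $\Phi(c)=0$ and $c$ has a dual curve $e$ with $\Phi(e)\in\langle1\rangle$.
\end{Definition}

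When $q=1$, the second condition only says that $c$ is non-separating. We call \emph{exceptional} the three polygons
\begin{gather*}
\conv\{(\pm2,0),(0,\pm2)\},\qquad \conv\{(\pm2,2),(0,-2)\},\\
\conv\{(1,0),(4,1),(0,4)\}.
\end{gather*}
They have $(g,q)=(5,2)$, $(5,2)$ and $(6,13)$.

\begin{Theorem}\label{thm2}
Assume that $\dim\da=2$, that $g\geq5$, and that $\Delta$ is not exceptional. The vanishing cycles are exactly the admissible curves.
\end{Theorem}

\begin{Theorem}\label{thm3}
Make the assumptions of Theorem \ref{thm2}.
\begin{enumerate}
\item If $q=1$, or if $q$ is odd and $g\geq6$, then $\Gamma=\MCG(C,\Phi)$.
\item If $g\geq6$, then $\Gamma$ has index at most $2$ in $\MCG(C,\Phi)$.
\item The index is $2$ for $\Delta=\conv\{(0,0),(2,0),(4,64),(2,64)\}$.
\end{enumerate}
\end{Theorem}

We do not compute $\Gamma$ for hyperelliptic polygons, nor for the finitely many other polygons left out of Theorems \ref{thm1} and \ref{thm3}. We also give no general criterion for the index to be $2$.

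\section{Polygons}\label{sec:poly}

From now on $\dim\da=2$. Move each edge of $\da$ outwards by lattice distance one, and call the resulting polygon $\Delta^+$. By a theorem of Koelman (see \cite[Lemmas 9 and 11]{HS}), $\Delta^+$ is a lattice polygon containing $\Delta$. The lattice points of $\partial\Delta$ lie on $\partial\Delta^+$, and each moved line meets $\Delta$. It follows that:
\begin{itemize}
\item[(K)] At each vertex of $\da$, some lattice point lies at inner lattice distance one from both adjacent edge lines.
\end{itemize}

\begin{Lemma}\label{lem:height}
For each edge $\rho$, the set $\da\cap\{h_\rho=1\}$ is a non-empty face of $\da$, and some point of $I$ has height two. Distinct edges give distinct faces.
\end{Lemma}

\begin{proof}
A primitive segment of $\rho$ and a point of $I$ span a triangle. It contains a unimodular triangle on that segment, whose apex is a point of $I$ of height one.

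If the face is an edge, a unimodular triangle of $\da$ on this edge gives a point of height two. Suppose that the face is a vertex and that no point of $I$ has height two. The slice of $\Delta$ at height two then lies in a primitive segment, while $\rho$ contains a primitive segment. By convexity, the part of $\Delta$ above height two lies in the strip spanned by these two segments. The lattice points inside this strip are on its middle line. Hence $I$ is contained in a line, a contradiction.

If two edges give the same face, it is a vertex, and both normals are interior to its normal cone. We may take the two edges consecutive. Their common vertex lies on a moved line, which supports $\Delta$. So an edge normal of $\da$ lies between the two normals, which is absurd.
\end{proof}

A point of $I$ \emph{sees} another one if the segment joining them is primitive.

\begin{Lemma}\label{lem:four}
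If $g\geq5$ and $\Delta$ is not exceptional, some point $\kappa\in I$ has height one above an edge of $\Delta$ and sees at least four points of $I$.
\end{Lemma}

\begin{proof}
Suppose not. By Lemma \ref{lem:height}, $\da$ has at least three faces whose lattice points all see at most three points. Put a vertex of one of these faces at the origin.

If it sees two points, then $\da=\conv\{0,(n,0),(0,1)\}$, and (K) gives $n\leq2$, so $g\leq4$. Hence it sees three points, which we may write as $p_0=(-1,0)$, $p_1=(0,1)$, $p_2=(1,b)$ with $b\geq1$. The set $I$ lies on the three rays through these points. Let $n_0\geq n_2$ and $n_1$ be their lengths in $\da$. Neither $p_0+p_1$ nor $p_1+p_2$ is in $\da$.

If $n_1\geq2$, then $n_0=n_2=1$, and (K) at $p_0$ gives $n_1=2$ and $b\leq4$. For odd $b$, the points $p_0$ and $p_2$ see four points, which leaves only two faces. For even $b$, the polygon $\da$ is $\conv\{(\pm1,0),(0,\pm1)\}$ or $\conv\{(\pm1,1),(0,-1)\}$. In both cases $\Delta$ must contain every vertex of $\Delta^+$, so it is exceptional.

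If $n_1=1$, then $n_0\geq2$ and $bn_2(n_0-1)<n_0+n_2$. The solutions $(b,n_0,n_2)$ are as follows.
\begin{itemize}
\item $(2,2,1)$ gives the triangle just treated.
\item $(1,n_0,1)$ gives a trapezoid in which only the two ends of the long base see at most three points. This leaves two faces.
\item $(1,3,2)$ gives a triangle whose two other vertices see four points. This leaves one face.
\item $(1,2,2)$ gives $\Delta^+=\conv\{0,(5,0),(0,5)\}$. The midpoints of the edges of $\da$ see five points, so $\Delta$ meets each side of $\Delta^+$ in a single point. Each corner of $\Delta^+$ must be next to one of these points, since the vertices of $\da$ are interior to $\Delta$. We get the third exceptional polygon.\qedhere
\end{itemize}
\end{proof}

\begin{Lemma}\label{lem:small}
Let $g\in\{3,4\}$ and $G=0$. Then a vertex $\kappa$ of $\da$ has height one above two edges of $\Delta$ whose normals form a basis of $\Z^2$. With $\kappa=0$, the polygon $\da$ is a unimodular triangle, a unit square, or $\conv\{0,(2,0),(0,1)\}$.
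\end{Lemma}

\begin{proof}
The only other polygon $\da$ with at most four lattice points is $\conv\{(1,0),(0,1),(-1,-1)\}$. It forces $\Delta=2\da$ and $q=3$. So we may take $\Delta^+$ to be $\conv\{0,(4,0),(0,4)\}$, $[0,3]^2$ or $\conv\{0,(6,0),(0,3)\}$. Suppose that no unimodular corner of $\Delta^+$ provides $\kappa$. We show that $G\neq0$.

At such a corner, let $a$ and $c$ be the distances from the corner to $\Delta$ along the two sides. Either $a=c=0$, or $\min(a,c)=1$ and $\Delta$ has an edge with normal $(c,a)$, above which the adjacent vertex of $\da$ has height one. Hence, if $\Delta$ meets the first side in an edge, it meets the second side in a single point, and $c\neq1$.

Consider the first two shapes. If $\Delta$ meets every side in a point, it is a triangle with primitive edges or $\conv\{(1,0),(3,1),(2,3),(0,2)\}$, and $q>1$. Otherwise, let it meet the bottom side in an edge. It meets the two adjacent sides in single points, of ordinates $c,c'\neq1$. Apply the rule to the upper corners. Either the ordinates of all boundary lattice points are multiples of $3$, or they are all multiples of $4$, or $\Delta$ is equivalent to the polygon with one of these vertex sets:
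\begin{gather*}
\{(1,0),(3,0),(2,2),(0,3)\},\qquad \{(1,0),(2,0),(3,2),(2,3),(0,2)\},\\
\{(1,0),(3,0),(2,3),(0,2)\},\qquad \{(1,0),(2,0),(3,3),(0,2)\}.
\end{gather*}
In the first two cases $q>1$. In the four listed polygons all the $h_\rho$ are odd at one point, namely $(1,1)$ for the first three and $(2,1)$ for the last.

For the third shape, $(0,3)\in\Delta$. If $\Delta$ meets the bottom side in an edge, it is $\conv\{(1,0),(5,0),(0,3)\}$ and $q=3$. Otherwise it meets it in a point $(i,0)$, with $i\leq3$ by symmetry, and $(4,1)\in\Delta$. For $i=0,2$ we find $q=2$. For $i=1$ we find $\conv\{(1,0),(4,1),(0,3)\}$ and $q=5$. For $i=3$ we find $\conv\{(3,0),(4,1),(0,3),(0,1)\}$, and $h_\rho(1,2)\equiv1\pmod3$ for all $\rho$.
\end{proof}

\begin{Lemma}\label{lem:triang}
Let $\kappa\in I$. There is a regular unimodular triangulation $\T$ of $\Delta$ such that $\da$ is a subcomplex and every inner edge has an end in $I$. Moreover, $\kappa$ is joined to the points of $I$ that it sees, and to all lattice points of the edges above which it has height one.
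\end{Lemma}

\begin{proof}
Take the regular subdivision given by the function equal to $0$ on $I$ and to $1$ on the boundary lattice points. The convex envelope is less than $1$ inside $\Delta$, so no refinement has an inner edge with both ends on $\partial\Delta$. The polygon $\da$ is a cell. If $h_\rho(\kappa)=1$, then $\conv(\rho,\kappa)$ lies in the cell supported by $1-h_\rho$.

Add a small multiple of the Euclidean distance to $\kappa$. In each cell containing $\kappa$, every lattice segment issued from $\kappa$ becomes part of the subdivision. Finally, every regular subdivision of a lattice polygon has a regular unimodular refinement \cite[Lemma 2.1]{HPPS}.
\end{proof}

\section{Harnack curves and tropical loops}\label{sec:model}

Fix a regular unimodular triangulation $\T$. Remove from $\Delta$ its boundary and a small disc around each lattice point. Glue two copies of the result, the upper and lower \emph{sheets}, along the boundaries of the discs.

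A point $p\in I$ gives a circle $\delta_p$, called an \emph{oval}, and a boundary lattice point $z$ gives an arc $\alpha_z$. A triangle lifts to a pair of pants. An edge $\sigma=[p,p']$ lifts to a curve $\delta_\sigma$, which we orient from $p$ to $p'$ in the upper sheet. For a boundary segment, this curve surrounds a puncture. Put $\ell_\sigma(v)=\det(p'-p,v-p)$.

A function $n:\Delta\cap\Z^2\to\Z$ extends linearly over the triangles. Let $m_n(\sigma)\in\Z$ be its bending along the inner edge $\sigma$, counted positively where $n$ is convex.

The next statement is proved in \cite{CL1} for smooth polygons, apart from (a). We give a proof that does not use smoothness.

\begin{Proposition}\label{prop:model}
For a suitable $C$, the surface $C^\circ$ is identified with this double so that:
\begin{enumerate}
\item[(a)] $\Phi^\circ(\delta_\sigma)=\ell_\sigma$ and $\Phi^\circ(\delta_p)=0$;
\item[(b)] each oval is a vanishing cycle;
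\item[(c)] for each $n$, the multitwist $\tau_n=\prod_\sigma\tau_{\delta_\sigma}^{m_n(\sigma)}$ is the monodromy of a loop of curves transverse to the boundary. Along this loop the coefficient of $x^v$ turns $\pm n(v)$ times, with a sign independent of $v$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\nu$ induce $\T$ and consider $\sum_v\epsilon_vt^{\nu(v)}x^v$, with $|\epsilon_v|=1$ and $t>0$ small. By patchworking \cite{Mik}, uniformly in the $\epsilon_v$, the curve in the torus is a union of pairs of pants and annuli. They are close to the curves of the trinomials of the triangles and of the binomials of the edges.

Let $C$ have the Harnack signs $\epsilon_{(i,j)}=(-1)^{ij}$. Each pair of pants is cut into two hexagons by three real arcs, one for each vertex of the triangle. Given $p$, we can change the signs of the variables and of the polynomial so that $\epsilon_v=-1$ exactly when $v\equiv p\pmod2$. No neighbour of $p$ is congruent to $p$, so the arcs of $p$ join up into $\delta_p$ or $\alpha_p$. This gives the identification.

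(a) All the $\omega_v$ are real along $\delta_p$. The curve $\delta_\sigma$ is close to an orbit of a circle subgroup in the direction normal to $\sigma$, and $\omega_p$ is nearly invariant along it. Thus $\Phi^\circ(\delta_\sigma)=\pm\ell_\sigma$. The sign is constant, by the rule for pairs of pants, and we name the sheets so that it is $+$.

(b) Normalize the signs at $p$ as above, and rotate the other negative coefficients to positive ones. This does not affect the pairs of pants around $p$. The polynomial is now $x^p(u(x)-c)$, where $u$ is proper and strictly convex in logarithmic coordinates on the positive quadrant. Lowering $c$ to the minimum of $u$ contracts $\delta_p$ to a non-degenerate critical point. A small perturbation of this path meets no other singular curve, and ends at a general point of the dual variety.

(c) Multiply $\epsilon_v$ by $e^{2\pi i\theta n(v)}$, for $\theta\in[0,1]$. The pair of pants of a triangle is translated along the loop in the torus given by the gradient of $n$ on that triangle. So the two ends of the annulus of $\sigma$ make $m_n(\sigma)$ turns relative to each other. Reverse the loop if necessary.
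\end{proof}

Let $p\in I$. Integer weights $m$ on the edges $[p,p']$ are \emph{balanced} if $\sum m(p')(p'-p)=0$. The associated \emph{twisted oval} is
\[
\prod_{p'}\tau_{\delta_{[p,p']}}^{m(p')}(\delta_p).
\]
Balanced weights are the bendings of an integral function on the star of $p$, and such a function extends to all lattice points. Hence \emph{every twisted oval is a vanishing cycle on which $\Phi^\circ$ vanishes}. It is dual to each $\delta_{[p,p']}$, and it crosses $\delta_{p'}$ or $\alpha_{p'}$ exactly $|m(p')|$ times. The two edges at $p$ of a triangle form a basis, so they can balance any weights on the other edges.

\section{Topological tools}\label{sec:top}

In this section $F$ is a compact connected oriented surface with boundary, $\phi$ is the winding number function of a framing, and $\eta\in H^1(F;\Z)$. A curve or subsurface is \emph{null} if $\eta$ vanishes on it. A \emph{handle} is a subsurface of genus one with one boundary component, and a \emph{block} is one of genus two.

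On a surface with one boundary component, $\eta$ is a multiple of the class Poincar\'e dual to a non-separating curve. So a connected subsurface of genus $k$ contains a null subsurface of genus $k-1$. We also need the following fact.
\begin{itemize}
\item[(H)] On a surface of genus at least $3$ with one boundary component, two homologous non-separating curves are joined by a sequence of homologous curves in which consecutive terms are disjoint.
\end{itemize}
Putman proves this for closed surfaces \cite{Put}. To deduce (H), cap the boundary and observe that each passage of an isotopy across the cap replaces a curve by a disjoint one.

\subsection{Pivots}

A \emph{pivot} is a null curve $d$ with $\phi(d)=\pm1$ that has a null dual curve. We consider the equivalence relation on pivots generated by duality.

\begin{Lemma}\label{lem:conn}
If $F$ has genus at least $5$, all pivots are equivalent.
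\end{Lemma}

\begin{proof}
Two disjoint pivots with a common null dual are equivalent: twist the dual along one of them until its winding number is $1$.

By Euclid's algorithm, every handle contains a non-separating curve of winding number zero. A band sum of two such curves, taken in disjoint null handles, is a pivot. So every null block contains a non-separating pivot. Such pivots in disjoint null blocks are equivalent, and every null block is disjoint from another one. Thus a null block $B$ determines a class $[B]$. Every pivot lies in a null block, and it remains to see that $[B]$ is independent of $B$.

Let $H,H',H''$ be disjoint null handles, and join $H$ to $H'$ and $H''$ by disjoint arcs. The two resulting blocks have the same class. Indeed, we can attach the two bands to opposite sides of the chosen curve in $H$. The band sums are then disjoint and have a common dual in $H$.

Let $S$ be a connected null subsurface of genus at least $4$, and $B\subset S$ a block. We use Putman's trick \cite{Put}. The group $\MCG(S)$ is transitive on blocks. Among its standard generators \cite[\S4.4]{FM}, only one moves $B$. It is a twist $\tau_c$, where $c\cap B$ is one arc and $S\setminus(B\cup c)$ is connected and of positive genus. Build $B$ from handles $H,H'$ with $H$ disjoint from $c$. Join $H$ to a handle $H''$ in $S\setminus(B\cup c)$, avoiding $c$. The new block is fixed by $\tau_c$, and has the class of both $B$ and $\tau_c^{\pm1}(B)$. So all blocks in $S$ have the same class.

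Next let $S$ have one boundary component and the genus of $F$, and suppose it is not null. Write $\eta|_S$ as a multiple of the dual of a primitive class $a$. Each null block of $S$ is disjoint from a curve in the class $a$, and the complement of such a curve is null. The complement of two disjoint curves in this class contains a block. By (H), all null blocks in $S$ have the same class.

Finally, every block lies in such a subsurface $S$, and $\MCG(F)$ is transitive on these subsurfaces. Each standard generator of $\MCG(F)$ preserves $S$ or fixes a subsurface of $S$ of genus at least $4$, and the latter contains a null block.
\end{proof}

\subsection{Pushing a pivot}

Let $\V$ be a set of null curves of winding number zero, and $T$ the group generated by their twists. Assume that $T$ preserves $\V$.

Cut $F$ along a pivot $d$. The framing extends over a disc glued to one of the two sides, which we call $d^+$. The other side is $d^-$. Let $F_d$ be the surface obtained by gluing this disc, and $*$ its centre. Pushing the disc parallel to the framing gives a map
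\[
\Push:\pi_1(F_d,*)\to\MCG(F),
\]
whose image preserves $\phi$. It has the following standard properties \cite[\S4.2]{FM}.
\begin{itemize}
\item[(P1)] It is equivariant under mapping classes that are supported off $d$ and preserve $\phi$.
\item[(P2)] A simple loop of winding number zero is sent to $\tau_{c'}\tau_{c''}^{-1}$, where $c'$ and $c''$ are its two sides.
\item[(P3)] Its image is transitive on the curves dual to $d$, up to powers of $\tau_d$. Pushing along $x$ changes the value of $\eta$ on such a curve by $\pm\eta(x)$.
\end{itemize}
Put $P_d=\Push^{-1}(T)$. We call $d$ \emph{good} if $P_d\supset\ker\eta$ and some curve of $\V$ is dual to $d$. By (P3), $\V$ then contains every null curve of winding number zero dual to $d$.

\begin{Lemma}\label{lem:good}
If $F$ has genus at least $5$ and one pivot is good, then all pivots are good. In that case $\V$ contains every null curve $c$ with $\phi(c)=0$ that has a null dual.
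\end{Lemma}

\begin{proof}
Let $d$ be good and $d'$ a dual pivot. One of the curves $\tau_d^{\pm1}(d')$ has winding number zero, so it lies in $\V$. Its twist, or the inverse twist, takes $d$ to $d'$. Hence $d'$ is good, and Lemma \ref{lem:conn} gives the first claim.

Choose a pivot $d$ in a null block disjoint from $c$ and from its null dual. Choose a null curve $e$ dual to both $c$ and $d$, and twist it along $d$ so that $\phi(e)=0$. Then $e$ and $\tau_c(e)$ lie in $\V$, and so does $c=\tau_e\tau_c(e)$.
\end{proof}

\begin{Lemma}\label{lem:band}
Let $E^+$ be a connected surface $E\ni*$ with a band attached, and let $\eta\in H^1(E^+;\Z)$. Let $c$ be a null curve that avoids $*$ and runs once over the band. Assume that
\begin{equation}\label{eq:onto}
E\setminus c\ \text{ is connected and }\ \eta(H_1(E\setminus c))=\eta(H_1(E)).
\end{equation}
If a $\tau_c$-invariant subgroup $P\subset\pi_1(E^+,*)$ contains $\ker\eta\cap\pi_1(E)$, then it contains $\ker\eta$. Condition \eqref{eq:onto} holds whenever $E$ contains a null curve dual to $c$.
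\end{Lemma}

\begin{proof}
We have $\pi_1(E^+)=\pi_1(E)*\langle c\rangle$. So $\ker\eta$ is generated by its intersection with $\pi_1(E)$ and by one conjugate $x_1cx_1^{-1}$ for each value of $\eta$ on the paths $x_1$ in $E$ from $*$ to a fixed point of $c$. By \eqref{eq:onto}, each value is attained by the first part $x_1$ of a null loop $x=x_1x_2$ in $E$ that crosses $c$ once. Then $\tau_c(x)x^{-1}=x_1c^{\pm1}x_1^{-1}$ lies in $P$. The last assertion is clear.
\end{proof}

\begin{Lemma}\label{lem:grow}
Let $F$ have genus at least $5$ and let all its pivots be good. Attach a band to obtain $F^+$, and extend $\phi$, $\eta$ and $\V$. If a curve $c\in\V$ runs once over the band and satisfies \eqref{eq:onto} with $E=F$, then all pivots of $F^+$ are good.
\end{Lemma}

\begin{proof}
Choose a pivot $d$ in a null block of $F\setminus c$. Condition \eqref{eq:onto} still holds in $F_d$. By (P1) and Lemma \ref{lem:band}, $d$ is good in $F^+$. Now apply Lemma \ref{lem:good}.
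\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proof}

\subsection{Normalizations}\label{sec:norm}

Make the assumptions of Theorem \ref{thm2}. Choose $\kappa$ and an edge $\rho_0$ as in Lemma \ref{lem:four}, write $h_0=h_{\rho_0}$, and take $\T$ from Lemma \ref{lem:triang}. Fix a primitive segment $s_0=[z,z']\subset\rho_0$. Let $C'$ be $C^\circ$ with the puncture of $s_0$ filled in, viewed as a compact surface with boundary.

On $C'$, the map $\Phi^\circ$ descends to a map $(\phi,\eta)$ with values in $\Aff/\langle h_0-1\rangle\simeq\Z^2$. Here $\phi$ is evaluation at $\kappa$, and $\eta$ is the derivative along $\rho_0$, with sign chosen so that
\[
\eta(\delta_{[p,p']})=h_0(p')-h_0(p).
\]
For a subsurface of $C'$, let $\V$ consist of its null curves of winding number zero that are vanishing cycles in $C$. Twisted ovals belong to $\V$.

For a neighbour $u$ of $\kappa$, put $\beta_u=\delta_{[\kappa,u]}$ and $b_u=\eta(\beta_u)$. The curves $\beta_z$ and $\beta_{z'}$ are isotopic in $C'$. We call both $\beta$, and we have $\eta(\beta)=-1$. We always use $[\kappa,z]$ and $[\kappa,z']$ to balance weights at $\kappa$. Weights $m$ on the other edges then give the twisted oval
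\[
\tau_\beta^{\sum m(u)b_u}\prod_u\tau_{\beta_u}^{m(u)}(\delta_\kappa).
\]

By Lemma \ref{lem:height}, $\kappa$ has a neighbour $p_3\in I$ with $b_{p_3}=1$. It has at least four neighbours in $I$, and they are consecutive. So there are two others, $p_1$ and $p_2$, that span a triangle with $\kappa$.

For $j\in\{-1,0,1\}$, let $\gamma_j$ be the twisted oval at $\kappa$ with weights $1,-1,j$ towards $p_1,p_2,p_3$. Put $o_i=\delta_{p_i}$ and $s=\beta_{p_3}$, so that $\gamma_j=(\tau_s\tau_\beta)^j(\gamma_0)$.

The arc of $\gamma_0$ between $o_1$ and $o_2$ stays in one sheet, say the upper one, and is isotopic to $[p_1,p_2]$. A neighbourhood of this arc and the two ovals is a pair of pants. Its third boundary curve $d$ has $\phi(d)=\pm1$, and the pants lie on the side $d^+$. The twisted oval $e_0$ at $\kappa$ with the single weight $1$ towards $p_1$ is dual to $d$. So $d$ is a pivot.

\subsection{Constructions}

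Let $F_0\subset C'$ be the part over a regular neighbourhood of the star of $\kappa$. Its genus is at least $5$.

\begin{Proposition}\label{prop:star}
The pivot $d$ is good in $F_0$.
\end{Proposition}

\begin{proof}
For a subsurface $E$ having $d^+$ as a boundary component, write $E_d$ for $E$ with this component capped.

\medskip\noindent
\emph{Step 1: six vanishing cycles.} Let $E$ be a regular neighbourhood of $\gamma_0\cup o_1\cup o_2\cup s\cup o_3\cup\beta$. We show that $P_d$ contains the kernel of $\eta$ on $\pi=\pi_1(E_d,*)$.

Let $\Lambda$ be generated by the twists along $o_1,o_2,o_3,\gamma_{-1},\gamma_0,\gamma_1$. Let $\V_0$ be the union of the $\Lambda$-orbits of these curves, and put $P=\Push^{-1}(\Lambda)\cap\pi$. In $E_d$ the ovals $o_1$ and $o_2$ are the two sides of one curve $o$.

Let $e$ be one of $o,o_3,\gamma_j$. The lifts of $e$ cut the universal cover of $E_d$ into \emph{chambers}. Dragging the disc from a point of a chamber back to the base point turns $e$ into a curve of $E$ that depends only on the chamber. Call the chamber \emph{known} if this curve is in $\V_0$. The group $P$ permutes the known chambers. Call a lift of $e$ \emph{open} if the chambers on both its sides are known. By (P2), the stabilizer of an open lift lies in $P$. This gives the following rule.
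\begin{quote}
Let $c$ and $e$ be dual curves among $o,o_3,\gamma_j$. If an open lift of $c$ crosses a lift of $e$ that has a known side, then this lift of $e$ is open.
\end{quote}
Indeed, a generator of the stabilizer of the lift of $c$ carries one side of the lift of $e$ to the other.

The curve $s$ misses $o$ and is dual to $o_3$ and to each $\gamma_j$. The three curves $\gamma_j$ run parallel from $o$ to $s$, and then $\gamma_1$ and $\gamma_{-1}$ turn along $s$ in opposite directions. Follow the lift of $s$ next to the base point. It crosses, in turn, a triple of lifts $\gamma_j^k$ and a lift $o_3^k$, for $k\in\Z$. With a suitable orientation:
\begin{itemize}
\item a lift $o^k$ crosses the three lines $\gamma_j^k$;
\item $o_3^k$ crosses $\gamma_1^k$ and $\gamma_{-1}^{k+1}$;
\item the lifts numbered $k$ and $k+1$ of the same curve bound a common chamber.
\end{itemize}
The chambers of the base point are known, and $o^0$ is open. The rule now opens, successively, the three $\gamma_j^0$, then $o_3^0$, then $\gamma_{-1}^1$, then $o^1$, then the three $\gamma_j^1$, and so on. The same happens for negative $k$.

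Hence $\Push(s)^{\pm1}$ sends the six curves into $\V_0$, and $s$ normalizes $P$. Also $P$ contains the loops $o,o_3,\gamma_0,\gamma_1$, joined to $*$ along $\gamma_0$ and $s$. Together with $s$, these four null loops form a free basis of $\pi$, because $\gamma_1$ runs once along $\beta$. So $P$ is normal and $\pi/P$ is generated by $s$. Since $\eta(s)=1$, we get $P\supset\ker\eta$.

\medskip\noindent
\emph{Step 2: the other neighbours.} Consider the ray from $\kappa$ through the midpoint of $[p_1,p_2]$. Its preimage in $F_0$ is an arc, which $d$ cuts into three pieces. One piece lies in the pair of pants. Let $\lambda$ be the piece in the upper sheet from $d^-$ to $\partial F_0$. Let $\lambda'$ be the remaining piece, which crosses $\delta_\kappa$.

Let $F_1$ be $F_0$ cut along $d\cup\lambda$, and let $F_2$ be $F_1$ cut along $\lambda'$. Then $F_2$ is a regular neighbourhood of $E$, of the curves $\beta_u$ for the other neighbours $u$, and of the ovals of those $u$ that lie in $I$.

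Add these curves one at a time, using Lemma \ref{lem:band}. For the band of $\beta_u$, use the twisted oval at $\kappa$ with weights $1,-1,1$ towards $p_1,p_2,u$. It is disjoint from $d$ and dual to $o_1$. For the band of $\delta_u$, use $\delta_u$. Cutting along it undoes the previous band, so \eqref{eq:onto} holds. Thus $P_d$ contains the kernel of $\eta$ on $\pi_1((F_2)_d)$.

\medskip\noindent
\emph{Step 3: the oval of $\kappa$.} The curve $\delta_\kappa$ crosses $\lambda'$ once, and $F_2\setminus\delta_\kappa$ is connected. For each neighbour $u\neq p_1,p_2$, this complement contains a loop that changes sheets at $u$ and at $z$, on which $\eta=b_u+1$. It also contains a loop through $o_1$ and $o_2$, on which $\eta=b_{p_1}-b_{p_2}$.

The neighbour $p_3$ gives the value $2$. The edges at $\kappa$ form a complete unimodular fan with more than four rays, so one of them is the sum of the two adjacent ones. Hence some $b_u$ is even. If $u\neq p_1,p_2$, then $b_u+1$ is odd. Otherwise $b_{p_1}-b_{p_2}$ is odd, because $b_{p_1}$ and $b_{p_2}$ are coprime. So \eqref{eq:onto} holds, and $P_d$ contains the kernel of $\eta$ on $\pi_1((F_1)_d)$.

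\medskip\noindent
\emph{Step 4: crossing $\lambda$.} The curve $e_0$ is disjoint from $\lambda$. By Step 3 and (P3), applied in $F_1$, the set $\V$ contains every null curve of winding number zero that is dual to $d$ and disjoint from $\lambda$.

Choose a null block in $F_1$. Twisting along a pivot shows that it contains non-separating curves of every winding number. Choose such a curve $c_0$ so that its band sum $c$ with $d^-$, along an arc of $F_1$, has $\phi(c)=0$. Then $c$ is null and crosses $\lambda$ once. The curves $c,c_0,d^-$ bound a pair of pants $\Pi$. Since $c_0$ has a null dual, $F_1\setminus\Pi$ is connected and $\eta$ is onto on it.

Let $e$ leave $d^-$ parallel to $\lambda$, cross $c$, and continue to $d^+$ in $F_1\setminus\Pi$. We can arrange that $\eta(e)=0$ and, by twisting along $d$, that $\phi(e)=0$. Then $e\in\V$. One of the curves $\tau_c^{\pm1}(e)$ meets $\lambda$ only immediately after leaving $d^-$. Sliding it along $d$ removes this crossing, so it lies in $\V$ too. Its image under $\tau_e^{\pm1}$ is $c$, so $c\in\V$. A last application of Lemma \ref{lem:band} finishes the proof.
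\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem:good}, all pivots of $F_0$ are good. Starting from the star of $\kappa$, add the triangles of $\T$ one at a time so that their union $Y$ remains a disc. This is possible in any triangulated disc \cite{DK}. We follow the subsurface of $C'$ over a neighbourhood of $Y$.

A triangle attached along two edges changes this subsurface by an isotopy. Suppose that a triangle is attached along one edge $[p,p']$, with $p\in I$, and has a new vertex $u$. Then $p\neq\kappa$. The subsurface acquires a band for $\delta_{[p,u]}$, followed by a band for $\delta_u$ if $u\in I$.

For the first band, take the twisted oval at $p$ with weight $1$ towards $u$, balanced on the triangle of $Y$ that contains $[p,p']$. It is dual to $\delta_{[p,p']}$ and disjoint from $\beta$, so it satisfies \eqref{eq:onto}. For the second band take $\delta_u$, as in Step 2. By Lemma \ref{lem:grow}, all pivots of $C'$ are good.

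Now let $c\subset C$ be admissible, with dual curve $e$ as in the definition, and move both curves into $C'$. Sliding either curve across a puncture of $\rho$ changes its value of $(\phi,\eta)$ by $\pm(h_\rho-1)$. Both signs are available, and $C\setminus(c\cup e)$ is connected. So we may arrange that $(\phi,\eta)(c)=0$ and $\eta(e)=0$. By Lemma \ref{lem:good}, $c$ is a vanishing cycle.

Conversely, admissible curves exist, their set is $\Gamma$-invariant, and the vanishing cycles form a single orbit. So every vanishing cycle is admissible.
\end{proof}

\subsection{The case $G=0$}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\dim\da=2$ and $G=0$. If $g\geq5$, then $\Delta$ is not exceptional. By Theorem \ref{thm2} every non-separating curve is a vanishing cycle, and the twists along these curves generate $\MCG(C)$.

Let $g\in\{3,4\}$. Take $\kappa$ from Lemma \ref{lem:small} and $\T$ from Lemma \ref{lem:triang}. We work in the closed surface $C$, where the curves $\beta_z=\delta_{[\kappa,z]}$, for $z\in\partial\Delta$, are all isotopic to one curve $\beta$.

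Take a primitive segment on one of the two edges given by Lemma \ref{lem:small}. Weights $1,-1$ towards its two ends do not twist $\delta_\kappa$, and these two edge directions generate $\Z^2$. So any weights at $\kappa$ can be balanced without further twisting. In particular, $\tau_{\beta_v}(\delta_\kappa)$ is a vanishing cycle for every neighbour $v$ of $\kappa$. By the braid relation, so is $\beta_v$.

Let $u,u'$ be the neighbours of $\kappa$ along $\partial\da$. Let $[\kappa,u,z]$ be the triangle outside $\da$, and put $d=\delta_{[u,z]}$. Define $d'$ from $u'$ in the same way. Let $C_d$ be $C$ cut along $d$, with the side facing this triangle capped. Disc pushing maps $\pi_1(UTC_d)$ to $\MCG(C)$ and sends the fibre to $\tau_d^{\pm1}$. Let $P$ be the preimage of $\Gamma$.

We claim that $P$ surjects onto $\pi_1(C_d)$. Its image contains the core of the annulus between $\beta$ and $\beta_u$. Apply Lemma \ref{lem:band}, with $\eta=0$, to $\delta_\kappa$, $\beta_{u'}$ and $\delta_{u'}$. If $g=3$, these curves fill $C_d$. If $g=4$, let $v$ be the fourth point of $I$. For the square, add $\beta_v$ and $\delta_v$. For the triangle, add the twisted oval at $u'$ with weight $1$ towards $v$, balanced on $[u',\kappa,u]$, and then $\delta_v$. The curves now fill $C_d$, which proves the claim.

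The fibre is central. So $P$ is the kernel of a homomorphism $\psi$ to $\Z/k$ that sends the fibre to $1$, where $k\Z=\{i:\tau_d^i\in\Gamma\}$. Twists in $\Gamma$ that are supported off $d$ preserve $\psi$. Therefore $\psi$ vanishes on the $\beta_v$ and on all twisted ovals at points $p\neq u$. Also $\psi(d')=\pm1$. If $k'$ is defined from $d'$, the twist $\tau_{d'}^{k'}$ preserves $\psi$, so $k$ divides $k'$. By symmetry $k=k'$.

We have $\psi(\delta_\sigma)=\ell_\sigma(\kappa)$ for the edges $\sigma$ at $\kappa$, both sides being zero. If this equality holds on two edges of a triangle, it holds on the third, by the rule for pairs of pants. If it holds on one triangle at a point $p\in I\setminus\{u\}$, it holds on all edges at $p$, since both sides vanish on balanced weights. The set $I\setminus\{u\}$ is connected in $\T$, so the equality holds on every triangle with a vertex in this set.

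A boundary segment $\sigma\subset\rho$ has $\ell_\sigma=h_\rho$, and $\delta_\sigma$ bounds a disc. Thus $h_\rho(\kappa)\equiv1\pmod k$ whenever the triangle on $\sigma$ has apex other than $u$. Using $d'$, we get the same congruence when the apex is $u$. So evaluation at $\kappa$ maps $G$ onto $\Z/k$, and $k=1$.

Hence $\Gamma$ contains $\tau_d$ and all disc pushes. The oval $\delta_u$ is dual to $d$, so $d$ and all its duals are vanishing cycles. By transitivity, every curve dual to a vanishing cycle is a vanishing cycle. Any two non-separating curves are joined by a chain of dual curves \cite[\S4.1]{FM}, and the theorem follows.
\end{proof}

\section{About the conjecture of Cr\'etois and Lang}\label{sec:conj}

For $g\geq5$, the stabilizer of an $r$-spin structure is generated by the twists along non-separating curves of winding number zero \cite{CS1}. With Theorem \ref{thm2}, this proves Theorem \ref{thm3} for $q=1$. We now assume that $g\geq6$.

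\subsection{An abelian invariant}

Keep the notation of \S\ref{sec:norm}. For a boundary segment $s\subset\rho$, let $w_s\in\Z^2$ be the class of $h_\rho-1$. These classes generate a subgroup $W$, and $G=\Z^2/W$. We have $w_{s_0}=0$, and $\sum_sw_s=(2g-2,0)$ by Pick's formula.

Let $F$ be $C$ minus a small disc at the puncture of $s_0$, and put $H=H_1(F)$. Let $S$ and $\tilde\Gamma$ be the preimages of $\MCG(C,\Phi)$ and $\Gamma$ in $\MCG(F)$. Choose a lift $\Phi_0:H_1(UTF)\to\Z^2$ of $\Phi$ that sends the fibre to $(1,0)$. Write it again as $(\phi,\eta)$, with $\eta=\langle a,\cdot\rangle$ and $a\in H$. For $f\in S$, the difference $D_f=f^*\Phi_0-\Phi_0$ lies in $\Hom(H,W)$. Put
\[
\theta(f)=D_f(a)\in W/qW .
\]
Since $f(a)\equiv a\pmod q$, the map $\theta$ is a homomorphism. It does not depend on the lift, and it vanishes on twists along admissible curves.

\begin{Lemma}\label{lem:theta}
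We have $\theta(\tilde\Gamma)=W/qW$.
\end{Lemma}

\begin{proof}
Pushing $\partial F$ along a curve $c$ gives an element of $\tilde\Gamma$ with $D_f=\pm\langle\cdot,c\rangle\sum_sw_s$. So we may compute modulo $\sum_sw_s$.

For a boundary lattice point $z$, let $w(z)$ be the sum of the $w_s$ along $\partial\Delta$ from $s_0$ to $z$. We obtain a lift $\Phi_0$ by correcting $\Phi^\circ$ with the intersection number against $\sum_zw(z)\alpha_z$. The function $h_0$ is divisible by $q$ at all boundary lattice points, so $a\equiv\pm\sum_{p\in I}h_0(p)\delta_p\pmod q$. The curve $\tau_n(\delta_p)$ is a twisted oval, and therefore
\[
\theta(\tau_n)=\pm\sum_zw(z)\sum_{p}m_n([p,z])\,\bigl(h_0(p)-h_0(z)\bigr).
\]

Let $\partial_sn$ be the derivative of $n$ along the primitive vector of $\rho_0$, taken on the triangle that contains $s$. Up to a fixed sign, the inner sum is the difference between the values of $\partial_sn$ on the two boundary segments at $z$. Summation by parts gives
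\begin{equation}\label{eq:theta}
\theta(\tau_n)=\pm\sum_s(\partial_sn)\,w_s\pmod{\textstyle\sum_sw_s}.
\end{equation}
Modulo $q$, the vector of $s$ is a unit times that of $\rho_0$. So $\partial_sn$ is a unit times the increment of $n$ along $s$. Take $n$ with increment $1$ on $s$, increment $-1$ on $s_0$, and increment zero elsewhere. This gives a unit times $w_s$.
\end{proof}

\subsection{The index is at most two}

If $q$ is even, every $h_\rho(\kappa)$ is odd, because $h_\rho$ is a unit times $h_0$ modulo $q$. Then $W\subset2\Z\times\Z$, and $r$ is even. If $q$ is odd, we replace $\phi$ by $\phi+\eta$ if necessary. In both cases, $W$ then contains a vector $(t,q)$ with $t$ even. With $r'=\operatorname{lcm}(2,r)$, the subgroup $W'=W\cap(2\Z\times\Z)$ has basis $(r',0),(t,q)$.

Let $Q$ be the quadratic form on $H/2H$ given by $Q(c)=\phi(c)+1$. Adding an element of $\Hom(H,W')$ to $\Phi_0$ does not change $Q$. So each primitive class $a'\equiv a\pmod q$ belongs to a lift $(\phi',\langle a',\cdot\rangle)$ with the same form $Q$. Let $T_{a'}$ be generated by the twists along those curves that, for this lift, are null, have winding number zero and have a null dual. By Theorem \ref{thm2}, $T_{a'}\subset\tilde\Gamma$.

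We choose $a$ primitive, and with $Q(a)=1$ if $q$ is odd. We use three facts.
\begin{itemize}
\item A primitive class $x$ is represented by curves of every winding number congruent to $Q(x)+1$ modulo $2$. One obtains them by sliding over handles.
\item Framed surfaces of genus at least $2$ with one boundary component are classified by their genus and Arf invariant \cite{RW}.
\item In genus at least $5$, the stabilizer of a framing relative to a non-empty boundary is generated by the twists along non-separating curves of winding number zero \cite[Theorem B and \S5]{CS2}.
\end{itemize}

\begin{Lemma}\label{lem:cut}
Let $f\in\MCG(F)$ preserve $\phi$ and an oriented curve $c$ in the class $a$. On any block containing $c$, the map $f$ agrees with an element of $T_a$. If $\phi(c)\in\{1,2\}$, then $f\in\tilde\Gamma$. The same holds for the other lifts.
\end{Lemma}

\begin{proof}
Lift $f$ to $F$ cut along $c$, which has genus at least $5$. It changes the winding number of an arc from $\partial F$ to $c$ by some integer $N$. If $N=0$, it preserves the relative framing and lies in $T_a$.

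Changing the lift alters $N$ by a multiple of $\phi(c)$. The boundary twist of a subsurface of genus $j$ containing $c$ alters $N$ by $\pm(2j-1)$. For the first claim, use the block and a subsurface of genus $3$ containing it. For the second, use $\tau_{\partial F}\in\tilde\Gamma$ and the fact that $2g-1$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}, parts 1 and 2]
Let $f\in S$. We first multiply $f$ by elements of $\tilde\Gamma$ until it preserves $\Phi_0$.

\medskip\noindent
\emph{Step 1: parities.} By Lemma \ref{lem:theta} we may assume that $\theta(f)=0$. If $r$ is even, $f$ preserves $Q$. If $r$ is odd, then so is $q$, and $f^*Q=Q+\langle\cdot,x\rangle$ with $Q(x)=0$. If $x\neq0$, there is an admissible curve whose class is $x$ modulo $2$, since $q$ and $r$ are odd. Its twist corrects the difference. So we may assume that $f$ preserves $Q$.

Write $f(a)=a+qv$. The condition $\theta(f)=0$ shows that $q$ divides $\langle a,v\rangle$. We want
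\begin{equation}\label{eq:par}
Q(v)\equiv\langle a,v\rangle/q\pmod2 .
\end{equation}
For odd $q$, this follows from $Q(f(a))=Q(a)$. For even $q$, consider $\varepsilon(f)=\langle a,v\rangle+qQ(v)\in\Z/2q$. The identity $v_{fg}=v_f+f(v_g)$ shows that $\varepsilon$ is a homomorphism on $S$. Choose $f_0\in\tilde\Gamma$ with $\theta(f_0)=(t,q)$. Then $\varepsilon(f_0)$ is odd, so $\theta(f_0^q)=0$ and $\varepsilon(f_0^q)=q$. Multiplying by $f_0^q$ if necessary gives \eqref{eq:par}.

\medskip\noindent
\emph{Step 2: the class $a$.} Suppose first that $(a,v)$ is part of a basis of $H$. Choose $y$ with $\langle y,a\rangle=1$ and $\langle y,v\rangle=-\langle a,v\rangle/q$, and put $a'=a+qy$. The classes $-y$ and $v-y$ both pair to $1$ with $a'$. By \eqref{eq:par} they have the same value of $Q$.

Represent them by curves of equal winding number, dual to one curve in the class $a'$. The complements of the two handles have the same Arf invariant. By Lemma \ref{lem:cut}, an element of $T_{a'}$ fixes $a'$ and sends $-y$ to $v-y$. It sends $a$ to $a+qv$.

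In general, choose a primitive class $x$ with $Q(x)=0$ in a symplectic summand orthogonal to $a$ and $v$. Apply the argument to the pair $(a,x)$ and then to the pair $(a+qx,v-x)$. Both are parts of bases and satisfy \eqref{eq:par}. So we may assume that $f(a)=a$.

\medskip\noindent
\emph{Step 3: the framing.} Now $D_f=(r'\langle\cdot,x\rangle,0)$ for some $x\in H$, and $\theta(f)=0$ gives $\eta(x)\equiv0\pmod q$. The subgroup of such classes is $\Z a\oplus\Z qb\oplus H'$, where $b$ is dual to $a$ and $H'$ is the orthogonal complement of $a$ and $b$. It is generated by classes $x$ with $Q(x)=1$ whose component in $H'$ is primitive.

Each of these is represented by two admissible curves $c,c'$ whose winding numbers differ by $r'$. The element $\tau_c\tau_{c'}^{-1}$ acts trivially on $H$ and changes $\phi$ by $\pm r'\langle\cdot,x\rangle$. Hence $S=\tilde\Gamma S_0$, where $S_0$ is the stabilizer of $\Phi_0$.

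\medskip\noindent
\emph{Step 4: the group $S_0$.} The subgroup $T_a$ is normal in $S_0$. Let $\mathcal A$ be the set of $T_a$-orbits of oriented curves in the class $a$. Sliding such a curve over a handle tethered to its left side gives a homologous curve, and shifts the winding number by $2$ in a fixed direction. Let $U$ and $U'$ denote the slides over handles that contain a dual pair of winding numbers $(0,0)$ and $(0,1)$ respectively.

By the classification of framings and Lemma \ref{lem:cut}, $U$ and $U'$ are well-defined commuting bijections of $\mathcal A$. Their inverses are the slides on the right. We have $U^2=U'^2$, since both are slides over a block of Arf invariant zero.

A slide over a subsurface of genus $j\geq2$ is $U^j$ or $U^{j-1}U'$, according to its Arf invariant. The same is true for $j=1$, as one sees after applying $U$ once more. By (H), the group generated by $U$ and $U'$ is transitive on $\mathcal A$. So at most two elements of $\mathcal A$ have a given winding number.

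Suppose that $Q(a)=1$, so that these winding numbers are even. Take a block made of two handles of the first type, and replace one of its four curves by a band sum with the curve being slid. This changes the Arf invariant of the block but not the result of the slide. Hence $U=U'$, and only one element has a given winding number.

Choose a curve in the class $a$ with winding number $1$ or $2$. By Lemma \ref{lem:cut}, the stabilizer in $S_0$ of its $T_a$-orbit lies in $\tilde\Gamma$. So $[S:\tilde\Gamma]\leq2$, and the index is $1$ when $q$ is odd.
\end{proof}

\subsection{A counterexample}

\begin{proof}[Proof of Theorem \ref{thm3}, part 3]
Here $q=32$, and the vertices are $P_1=(0,0)$, $P_2=(2,0)$, $P_3=(4,2q)$, $P_4=(2,2q)$. We have $r=2q-2$ and $2g-2=4r$. Take $\rho_0=[P_1,P_2]$ and $\kappa=(2,1)$. We show that some separating twist is not in $\Gamma$. This suffices, since separating twists preserve $\Phi$.

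\medskip\noindent
\emph{Two spin structures.} Evaluating $\Phi$ modulo $2$ at $v=(0,1)$ and at $v=(1,1)$ gives two invariant quadratic forms $Q$ and $Q'=Q+\eta$. Both take the value $1$ on ovals. They take the value $1$ on $\delta_\sigma$ exactly when an end of $\sigma$ is congruent to $v$ modulo $2$. The span of the $\delta_\sigma$ contains a basis dual to the ovals. So the Arf invariant is the parity of the number of points of $I$ congruent to $v$. This number is $q$, and both spin structures are even.

Let $f\in\MCG(F)$ preserve $Q$ and $Q'$. Extend each spin structure to the closed mapping torus, in a fixed way along the capping disc. Let $\psi(f)\in\Z/16$ be the difference of the two Rokhlin invariants. As in \cite[\S3]{Sato}, $\psi$ is a homomorphism: the defect of additivity of either invariant is the signature of the same bundle over a pair of pants. Since even spin surfaces bound, $\psi$ descends to the stabilizer of $Q$ and $Q'$ in $\MCG(C)$.

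The mapping torus of the boundary twist of a handle is obtained from $C\times S^1$ by $\pm1$ surgery on that boundary. So $\psi$ takes on this twist $8$ times the difference of the Arf invariants of $Q$ and $Q'$ on the handle; compare \cite{Joh}. Choose a handle with a dual pair $c,e$ such that $Q(c)=Q(e)=1$, with $\eta(c)$ even and $\eta(e)$ odd. Its boundary twist $f$ has $\psi(f)=8$.

On the other hand, $\psi(\tau_c)=0$ for every admissible $c$. Indeed, $\eta$ is Poincar\'e dual modulo $2$ to a curve disjoint from $c$. The form $Q$ vanishes on this curve because the two Arf invariants agree. Its twist therefore exchanges $Q$ and $Q'$, and it commutes with $\tau_c$.

\medskip\noindent
\emph{The monodromy.} The equations of smooth curves form the complement of the dual variety in the space of polynomials with non-zero vertex coefficients. Hence a homomorphism from $\Gamma$ that kills the twists along vanishing cycles depends only on the numbers of turns $n_1,\dots,n_4$ of these coefficients. Write $\psi=\sum n_i\psi_i$ on $\Gamma$.

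Let $n$ be the indicator function of $P_2$. Its bendings are $1$, $q-2$ and $1$, on three edges at $\kappa$ whose curves are isotopic in $C$. So $\tau_n=(\tau_\beta^2)^{16}$. As $\tau_\beta^2$ preserves all spin structures, $\psi_2=0$. The central symmetry of $\Delta$ preserves $Q$ and $Q'$, so $\psi_4=\psi_2$ and $\psi_3=\psi_1$. Rescaling the equation gives $\sum\psi_i=0$. Thus
\[
\psi=(n_1+n_3)\psi_1\ \text{ on }\Gamma,\qquad 2\psi_1=0 .
\]

Let $w$ and $w'$ be the classes $w_s$ of the edges $[P_3,P_4]$ and $[P_4,P_1]$. They form a basis of $W$, and the class of $[P_2,P_3]$ is $w-w'$. Since $2g-2=4r$, the map $\theta$ modulo $2W$ descends to $\MCG(C,\Phi)$. By \eqref{eq:theta}, it is given on $\Gamma$ by
\[
\theta\equiv(n_2+n_4)\,w+(n_1+n_2+n_3+n_4)\,w'\pmod{2W}.
\]
The separating twist $f$ has $\theta(f)=0$. If it were in $\Gamma$, then $n_1+n_3$ would be even and $\psi(f)$ would vanish. But $\psi(f)=8$.
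\end{proof}

\end{document}
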